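# Boundary $S$ Matrix and Finite-Size Spectrum of the XXZ Chain with Two Nondiagonal Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the spinon quantization conditions for the open spin-$\frac12$ XXZ chain with $\Delta>1$ and two independent boundary fields, which are arbitrary except that their $z$ components do not vanish. For any fixed number of spinons with separated rapidities, each solution of the Bethe–Yang equations gives an eigenvalue of the $N$-site Hamiltonian, up to an error exponentially small in $N$. The full $2\times2$ boundary $S$ matrix comes out of the calculation. The proof rests on a Wronskian equation for a two-component polynomial, and uses neither root densities nor a string hypothesis.

## 1 Introduction

A boundary $S$ matrix [1] describes the reflection of an excitation from the end of an integrable system. For a spin chain it can be defined by the condition that quantizes the excitations on a long interval [2]. In this way Doikou, Mezincescu and Nepomechie [3] found the boundary $S$ matrix of the noncritical XXZ chain with diagonal boundary fields, confirming the vertex-operator result of [4].

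Doikou [5] extended that calculation to one nondiagonal boundary, and obtained the corresponding $q$-gamma function formula. The other boundary is there taken to be trivial, so that conventional Bethe equations apply. Her method gives the eigenvalues of the reflection matrix from a root density at $N=\infty$. Related results exist in the critical regime [6] and for triangular boundaries [7].

With two unconstrained nondiagonal boundaries, the spectrum is characterized by functional relations [8, 9], but conventional Bethe equations are not available. Qiao *et al.* [10] obtained the surface energy and the spinon dispersion from numerically observed patterns of zeros. The angle between the two transverse fields drops out at that order. The controlled large-$N$ analyses that we know of concern periodic or diagonal boundary conditions [11].

Here we treat the chain

$$
\mathcal H=\frac14\Big\{\sum_{l=1}^{N-1}\big(\sigma^x_l\sigma^x_{l+1}+\sigma^y_l\sigma^y_{l+1}+\cosh\eta\,\sigma^z_l\sigma^z_{l+1}\big)+\vec h_-\!\cdot\vec\sigma_1+\vec h_+\!\cdot\vec\sigma_N\Big\},\qquad\eta>0,\tag{1}
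$$

with no relation between $\vec h_+$ and $\vec h_-$. We write each field as

$$
\vec h=\frac{\sinh\eta}{(1-a)(1-b)}\Big(4\kappa\cos\theta,\ 4\kappa\sin\theta,\ \varsigma(1+a)(1+b)\Big),\qquad\kappa=\sqrt{-ab},\tag{2}
$$

where $0\le a<1$, $-1<b\le0$ and $\varsigma=\pm1$. Since $\frac{1+a}{1-a}$, $\varsigma\frac{1+b}{1-b}$ and $\theta$ are prolate spheroidal coordinates, this covers all real fields with $h^z\ne0$. We put $q=e^{-\eta}$. The case of [3] is $b_\pm=0$, $\varsigma_\pm=1$, $a_\pm=q^{2\xi_\pm}<q$.

Our result is the Theorem of Section 3. For any fixed number of holes (spinons), it shows that factorized scattering predicts eigenvalues of (1) with error $O(k'^N)$. Here $k'$ is any number between $k$ and $1$, and

$$
k=4q\prod_{m\ge1}\Big(\frac{1+q^{4m}}{1+q^{4m-2}}\Big)^4<1\tag{3}
$$

is the elliptic modulus of nome $q^2$. The quantity $-\log k$ is the inverse bulk correlation length [12]. To our knowledge, these quantization conditions have not been derived before for two unconstrained boundaries, even heuristically.

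## 2 Bethe Ansatz and $n$-hole states

We first replace the Bethe equations by a Wronskian equation for a vector polynomial. We then solve this equation for large $N$, starting from a solution for a chain of $n$ sites.

We use the notation
$$f_\pm(w)=(1-a_\pm w)(1-b_\pm w),\qquad F=f_+f_-,\qquad\theta=\theta_+-\theta_-.$$
A tilde on a boundary quantity means $(a,b)\to(a/q,b/q)$. Thus $\tilde f_\pm(z)=f_\pm(z/q)$ and $\tilde\kappa_\pm=\kappa_\pm/q$. A Laurent polynomial is called *symmetric* if it is invariant under $z\to1/z$.

### The transfer matrix

Let $R(u)$ be the six-vertex matrix with weights $2\sinh(u+\eta)$, $2\sinh u$, $2\sinh\eta$. The general solution of the reflection equation [1, 13] is

$$
K_\pm(u)=f_\pm(1)\cosh u+\varsigma_\pm f_\pm(-1)\sinh u\,\sigma^z+2\kappa_\pm\sinh2u\,(\cos\theta_\pm\,\sigma^x+\sin\theta_\pm\,\sigma^y).\tag{4}
$$

The transfer matrices

$$
t(u)=\mathrm{tr}_0\,K_{+,0}(u+\eta)R_{0N}(u-u_N)\cdots R_{01}(u-u_1)K_{-,0}(u)R_{01}(u+u_1)\cdots R_{0N}(u+u_N)
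$$

commute [14]. When all $u_l=0$, the matrix $t(0)$ is a nonzero scalar and

$$
4\mathcal H=\sinh\eta\;t'(0)/t(0)-N\cosh\eta-\sinh\eta\tanh\eta.\tag{5}
$$

We write an eigenvalue of $t(u)$ as $T(z)$, with $z=qe^{-2u}$. Put $w_l=e^{-2u_l}$ and

$$
\phi(w)=\prod_{l=1}^N(w+w^{-1}-w_l-w_l^{-1}),\quad\psi(w)=(1-w^2)\phi(w),\quad A(w)=\frac{w^2F(1/w)\,\psi(q^2w)}{q(1-q^2w^2)}.\tag{6}
$$

Consider the following conditions.

- **(i)** $T$ is a symmetric Laurent polynomial of degree at most $N+2$, and its coefficient of $z^{N+2}$ is $2\kappa_+\kappa_-\cos\theta$.
- **(ii)** $T(q)=A(1)$ and $T(-q)=-\varsigma_+\varsigma_-A(-1)$.
- **(iii)** The quotient of $T(qw)T(q/w)-A(w)A(1/w)$ by $(1-w^2)^2\phi(w)$ is holomorphic for $q<|w|<1/q$.

We rely on the following separation-of-variables theorem [9]. For generic boundary parameters and inhomogeneities, the eigenvalues of $t(u)$ are exactly the functions which satisfy (i), (ii) and
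$$T(qw_l)T(q/w_l)=A(w_l)A(1/w_l),\qquad l=1,\dots,N.$$
In the Appendix we remove the genericity from the half of this theorem that we need.

**Lemma 1.** *Let $a_\pm\ge0\ge b_\pm$ and $q<|w_l|<1/q$. Then every $T$ satisfying (i)–(iii) is an eigenvalue of $t(u)$.*

We also need the standard formula $t(u_j)=A(w_j)Z_j$, where

$$
\begin{aligned}
Z_j={}&\hat R_{j,j-1}(u_j-u_{j-1})\cdots\hat R_{j1}(u_j-u_1)\,\hat K_{-,j}(u_j)\prod_{l\ne j}^{\longrightarrow}\hat R_{jl}(u_j+u_l)\\
&\times\hat K_{+,j}(u_j)\,\hat R_{jN}(u_j-u_N)\cdots\hat R_{j,j+1}(u_j-u_{j+1}).
\end{aligned}\tag{7}
$$

The matrices $\hat R(u)=R(u)/(2\sinh(u+\eta))$ and $\hat K_\pm(u)=e^{2u}K_\pm(u)/f_\pm(e^{2u})$ are unitary for imaginary $u$. The formula follows from the Yang–Baxter equation and the identities
$$R(0)=2\sinh\eta\,\mathcal P,\qquad\mathrm{tr}_0\,K_{+,0}(u+\eta)\mathcal P_{0j}R_{0j}(2u)=2\sinh(2u+2\eta)K_{+,j}(u),$$
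where $\mathcal P$ is the permutation matrix.

### A two-component Wronskian equation

Let $[x,y]$ denote the determinant of two vectors in $\mathbb C^2$. Then

$$
[Mx,y]=[x,(\operatorname{adj}M)y],\qquad[x,y]\,v=[v,y]\,x+[x,v]\,y.\tag{8}
$$

To parameters $(a,b,\vartheta)$ and a sign $e$ we associate the matrix

$$
L(z)=\begin{pmatrix}\rho+\rho'z&\kappa e^{-i\vartheta}(1-z^2)\\ \kappa e^{i\vartheta}(1-z^2)&\rho'z+\rho z^2\end{pmatrix}.
$$

Here $(\rho,\rho')=(1+ab,\,-a-b)$ if $e=1$, and the two values are exchanged if $e=-1$. Direct multiplication gives

$$
\operatorname{adj}L(z)=z^2L(1/z),\quad L(z)L(1/z)=f(z)f(1/z),\quad L(1)=f(1),\quad L(-1)=e\,f(-1).\tag{9}
$$

We use two such matrices:

- $L_-$ has parameters $(a_-/q,\,b_-/q,\,\theta_-+\pi)$ and sign $e_-=(-1)^N$.
- $L_+$ has parameters $(a_+,b_+,\theta_+)$ and sign $e_+=-\varsigma_+\varsigma_-(-1)^N$.

Their values $C_\pm=L_\pm(0)$ satisfy $\mathrm{tr}(C_-\operatorname{adj}C_+)=2\kappa_+\tilde\kappa_-\cos\theta$.

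**Lemma 2.** *Let $Q$ be a $\mathbb C^2$-valued polynomial of degree at most $N$ such that*

$$
L_-(z)Q(z)=z^N\tilde f_-(z)\,Q(1/z),\qquad[L_+(w)Q(qw),\,Q(q/w)]=\psi(w).\tag{10}
$$

*Then (i)–(iii) hold for*

$$
T(z)=\frac{q^{-N-1}\Theta(z)}{1-z^2},\qquad\Theta(z)=[U(z),L_-(z)U(1/z)],\qquad U(z)=L_+(qz)Q(q^2z).\tag{11}
$$

Other Wronskian relations for nondiagonal boundaries appear in [15]. The first equation in (10) is modelled on the vector form of the nonsymmetric Askey–Wilson polynomials [16].

*Proof.* By (8) and (9), $\Theta(1/z)=-z^{-2}\Theta(z)$. Hence $T$ is a symmetric Laurent polynomial.

Write $Q=\sum_mQ_mz^m$. The lowest-order terms of (10) give $Q_N=C_-Q_0$ and $[C_+Q_0,C_-Q_0]=q^{-N}$. By the Cayley–Hamilton theorem,
$$C_-(\operatorname{adj}C_+)C_-=\mathrm{tr}(C_-\operatorname{adj}C_+)\,C_--(\det C_-)\,C_+.$$
Therefore, as $z\to0$,
$$z^{N+2}\Theta(z)\to q^{2N+2}[C_+Q_0,\,C_-(\operatorname{adj}C_+)C_-Q_0]=2q^{N+1}\kappa_+\kappa_-\cos\theta.$$
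This proves (i).

For a vector function $x(w)$ define
$$x^*(w)=L_+(1/w)\,x(1/w),\qquad(Dx)(w)=\operatorname{adj}L_-(qw)\;L_+(q^2w)\,x(q^2w).$$
By (8) and (9),

$$
[x^*,y](w)=w^{-2}[x,y^*](1/w),\qquad[x^*,y^*](w)=w^{-2}f_+(w)f_+(1/w)\,[x,y](1/w).\tag{12}
$$

Put $P(w)=Q(qw)$, so that $\Theta(qw)=[DP,P^*]$. Eq. (10) implies

$$
[P^*,P]=\psi(1/w),\qquad[DP,P]=B(w)\equiv(qw)^Nf_-(w)\psi(q^2w).\tag{13}
$$

At $w=\pm1$ the matrix $L_+$ is scalar, so $\Theta(\pm q)=L_+(\pm1)B(\pm1)$. This is (ii).

From (8) and (13) we get a vector Baxter equation,

$$
\Theta(qw)\,P=B(w)\,P^*-\psi(1/w)\,DP.\tag{14}
$$

Taking its determinant with $(DP)^*$ and using (12), we find
$$\Theta(qw)\Theta(q/w)=f_+(w)f_+(1/w)B(w)B(1/w)-w^2\psi(1/w)\,[(DP)^*,DP].$$
The last determinant vanishes at $w=\pm1$. Division by $q^{2N+2}(1-q^2w^2)(1-q^2/w^2)$ gives (iii). ∎

### The chain of holes

Fix $n\ge0$ with $(-1)^n=e_+$, that is,

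$$
(-1)^{N+n}=-\varsigma_+\varsigma_-.\tag{15}
$$

Given rapidities $\lambda_1,\dots,\lambda_n$, put
$$z_j=e^{2i\eta\lambda_j},\qquad\tilde\phi(z)=\prod_{j=1}^n(z+z^{-1}-z_j-z_j^{-1}),\qquad\tilde\psi(z)=(1-z^2)\tilde\phi(z).$$
We assume $q<|z_j|<1/q$. Consider vector polynomials $x$ of degree at most $n$ satisfying

$$
L_+(w)x(w)=w^nf_+(w)\,x(1/w),\qquad W_x(z)\equiv[L_-(z)x(z/q),\,x(1/(qz))]=\tilde\psi(z).\tag{16}
$$

These are Eqs. (10) with $q\to1/q$, $N\to n$, $L_+\leftrightarrow L_-$, and boundary parameters $(a_\pm/q,b_\pm/q)$. The proof of Lemma 2 is algebraic, so it applies to them. Moreover, conditions (i)–(iii) are unchanged by $q\to1/q$, because $A(\pm1)$ and $A(w)A(1/w)$ are unchanged.

Accordingly, define $y$ and $\tilde T$ by

$$
y(w)=L_-(1/(qw))\,x(1/(q^2w)),\qquad[y,y^*]=q^{-n-1}(1-w^{-2})\,\tilde T(w).\tag{17}
$$

By Lemmas 1 and 2, $\tilde T$ is an eigenvalue of an $n$-site transfer matrix $\tilde t(u)$. This chain has anisotropy $\eta$, boundary matrices $\tilde K_\pm$ and inhomogeneities $u_j=i\eta\lambda_j$. Let $\tilde A$ and $\tilde Z_j$ be its versions of (6) and (7). Then

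$$
\tau_j=\tilde T(z_j/q)\big/\tilde A(1/z_j)\tag{18}
$$

is an eigenvalue of $\tilde Z_j$. The $n$-site chain takes the place of the higher-level Bethe equations of the periodic case [17].

Let $\mathcal V$ be the linear space defined by the first equation in (16). The next lemma is proved in the Appendix.

**Lemma 3.** *Suppose $\kappa_+\kappa_-\sin\theta\ne0$. Then $\dim\mathcal V=n+1$, and $x\mapsto W_x/(1-z^2)$ is a proper map from $\mathcal V$ onto the symmetric Laurent polynomials of degree at most $n$. For generic $z_j$, every eigenvalue of $\tilde t(u)$ arises from a solution of (16).*

From now on the boundary parameters stay in a compact subset of their range. The $\lambda_j$ stay in a small fixed complex neighborhood of the real configurations with

$$
\lambda_1\ge\delta,\qquad\lambda_{j+1}-\lambda_j\ge\delta,\qquad\frac{\pi}{2\eta}-\lambda_n\ge\delta,\tag{19}
$$

where $\delta>0$ is fixed. All estimates are uniform in these data and in the solution $x$ of (16).

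This uniformity needs an argument, since $x$ may diverge as $\kappa_+\kappa_-\sin\theta\to0$. From (12), (16) and (17) we obtain

$$
\begin{aligned}
x^*&=w^{-n}f_+(1/w)\,x,&Dx&=q^{2n+2}w^{n+2}f_+(q^2w)\,y,\\
[y,x]&=\tilde\psi(1/(qw)),&[y^*,x]&=w^{n-2}f_+(w)\,\tilde\psi(w/q),\\
[Dy,x]&=q^4w^2\,[y,y^*](q^2w),\quad&[Dy,Dx]&=\det L_-(qw)\det L_+(q^2w)\,\tilde\psi(1/(q^3w)).
\end{aligned}\tag{20}
$$

The function $\tilde T$ is bounded on compact annuli, being an eigenvalue of a bounded matrix. Hence five of the six determinants formed from $x,y,y^*,Dy$ are bounded on $|w|=1$. The sixth, $[Dy,y^*]$, is then bounded by (8), because $[y,x]$ is bounded away from zero there. All six are Laurent polynomials of bounded degree, so their coefficients are bounded. Only these determinants enter the estimates below.

### Solution in a disc

We now take the homogeneous $N$-site chain, for which $\phi(w)=(1-w)^{2N}/w^N$. With $(z;s)=\prod_{m\ge0}(1-zs^m)$, define

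$$
\gamma(z)=\frac{(z;q^4)}{(q^2z;q^4)},\qquad\gamma_2(z)=\gamma(z)\gamma(-z).
$$

Then

$$
\gamma(z)\gamma(q^2z)=1-z,\qquad\log\gamma(z)=-\sum_{m\ge1}\frac{z^m}{m(1+q^{2m})}\quad(|z|<1).\tag{21}
$$

The small parameter comes from the function
$$\mu(w)=\frac{q(1-w)(1-1/w)}{\gamma(q^2w)^2\,\gamma(q^2/w)^2}.$$
Jacobi's product formula gives $\mu(e^{i\varphi})=k\,\mathrm{sn}^2(\mathbf K\varphi/\pi,k)\in[0,k]$, where $\mathbf K$ is the quarter period.

Fix $k_1\in(k,1)$ and put $\epsilon=k_1^N$. Choose $r>1$ so close to $1$ that $|\mu|\le k_1$ for $r^{-2}\le|w|\le r^2$. We also require $q$, $q|z_j|^{\pm1}$, $|a_\pm|$ and $|b_\pm|$ to be less than $r^{-3}$. We work in the Banach algebra of Laurent series with norm
$$\Big\|\sum_mc_mw^m\Big\|=\sum_m|c_m|\,r^{|m|}.$$
Cauchy's estimate gives $\|\mu^N\|=O(\epsilon)$.

We look for a solution of (13), holomorphic in $|w|<r$, of the form

$$
P=gX,\qquad X=x+\frac{w^{n-1}f_+(w)\,v(w)}{\tilde\psi(1/(qw))}\;y,\tag{22}
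$$

where $g$ and $v=\sum_{m\ge1}v_mw^m$ are scalar functions. The coefficient of $y$ is $O(w^{2n+2})$, while $y$ has a pole of order at most $n+2$. Thus $X$ is holomorphic in the disc.

The second equation in (13) reads $g(w)g(q^2w)[DX,X]=B(w)$. By (20),
$$[Dx,x]=-q^nf_+(q^2w)(1-q^2w^2)\prod_j(1-qz_jw)(1-qw/z_j),$$
which has no zeros in $|w|\le r^2$. For small $v$ we can therefore expand
$$\log\frac{[DX,X]}{[Dx,x]}=\sum_{m\ge0}\ell_mw^m.$$
This series has norm $O(\|v\|)$ and is Lipschitz in $v$. By (21), the equation is solved by
$$g=g_0\exp\Big(-\sum_{m\ge0}\frac{\ell_mw^m}{1+q^{2m}}\Big),$$
where

$$
g_0(w)=\frac{i\,q^{-(N+n)/2}\,\gamma(q^2w)^{2N}\,\gamma_2(q^2w)\,\gamma(a_-w)\gamma(b_-w)}{\gamma_2(qw)\,\gamma(q^2a_+w)\gamma(q^2b_+w)\prod_j\gamma(qz_jw)\gamma(qw/z_j)}.\tag{23}
$$

With the help of (17) and (20), the first equation in (13) becomes

$$
v(w)-v(1/w)=(w^{-1}-w)\left\{\frac{\phi(w)}{f_+(w)f_+(1/w)\,g(w)g(1/w)}+\frac{q^{-n-1}\tilde T(w)\,v(w)v(1/w)}{\tilde\psi(w/q)\,\tilde\psi(1/(qw))}\right\}.\tag{24}
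$$

The right side is odd under $w\to1/w$. So (24) is equivalent to the statement that $v$ equals the positive-power part of the right side.

The first term in braces is $(-\mu)^N$ times a function which is bounded and Lipschitz in $v$, uniformly in $N$. The second term is quadratic in $v$. For a suitable constant $C$ and all large $N$, we therefore have a contraction of the ball $\|v\|\le C\epsilon$. Its fixed point depends continuously on $x$ and gives a solution $P$ of (13) with
$$\|v\|=O(\epsilon),\qquad\|g/g_0-1\|=O(\epsilon).$$

### Continuation to a polynomial

So far $Q(z)=P(z/q)$ is defined for $|z|<qr$. This suffices to define $U(z)$, $U(1/z)$ and $\Theta(z)$ by (11) in the annulus $q/r<|z|<r/q$. As before, $\Theta(1/z)=-z^{-2}\Theta(z)$, so $\Theta(\pm1)=0$.

We have $\Theta(qw)=g(q^2w)g(1/w)\big([Dx,x^*]+O(\epsilon)\big)$. Using (20), we find in this annulus

$$
\Theta(z)=-q^{2n}(1-z^2)\,G(z)G(1/z)\,\big(\tilde\phi(z)+O(\epsilon)\big),\qquad G(z)\equiv f_+(qz)\,g_0(qz).\tag{25}
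$$

By Rouché's theorem, the zeros of $\Theta$ in the annulus are simple. They lie at $\pm1$ and at points $\zeta_j^{\pm1}$ with $\zeta_j=z_j+O(\epsilon)$.

Eq. (14) follows from (13) alone, so it holds near $|w|=1$. In the variable $z=qw$ it reads
$$\Theta(z)Q(z)=\mathcal N(z)\equiv z^N\tilde f_-(z)\psi(qz)\,U(1/z)-\psi(q/z)\operatorname{adj}L_-(z)\,U(z).$$
This continues $Q$ meromorphically to $|z|<r/q$. From (9) we obtain
$$L_-(z)\mathcal N(z)=-z^{N+2}\tilde f_-(z)\,\mathcal N(1/z),\qquad\mathcal N(\pm1)=0.$$
Thus the continuation obeys the first equation in (10), and it is regular at $z=\pm1$. Since $\zeta_j$ is not real, $\tilde f_-(\zeta_j)\ne0$. So regularity at $\zeta_j$ implies regularity at $1/\zeta_j$.

At $w=\zeta_j/q$ we have $[DP,P^*]=0$, while $[P^*,y^*]=g(1/w)[x^*,y^*]\ne0$ by (20). Hence $\mathcal N(\zeta_j)$ is a multiple of $P^*$. It vanishes exactly when

$$
\Phi_j(x)\equiv\frac{\psi(1/w)\,[DP,y^*]}{B(w)\,[P^*,y^*]}\bigg|_{w=\zeta_j/q}=1.\tag{26}
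$$

Suppose that (26) holds for $j=1,\dots,n$. Then $Q$ is holomorphic in $|z|<r/q$. It extends to $|z|\ge1/q$ by
$$Q(z)=z^NL_-(1/z)Q(1/z)/\tilde f_-(1/z).$$
No pole arises, since the denominator vanishes only at $a_-/q$ and $b_-/q$. The extension is entire and $O(z^N)$, so it is a polynomial solution of (10).

By Lemmas 1 and 2, *every solution $x$ of (16) and (26) gives an exact eigenvalue $T$ of the $N$-site transfer matrix.*

## 3 Boundary $S$ Matrix

Eqs. (26) are the exact quantization conditions, and we now evaluate them. For $z=qw$ near $z_j$, Eqs. (17), (20) and (6) give

$$
\begin{aligned}
[DP,y^*]&=q^{-1}z^{n+2}(1-q^2/z^2)\,G(z)\,\big(\tilde T(z/q)+O(\epsilon)\big),\\
B(w)[P^*,y^*]&=-q^2z^{N-2}\psi(qz)\,\tilde F(z)\,\tilde\psi(z/q^2)\,G(1/z)\,\big(1+O(\epsilon)\big),\\
\tilde F(z)\tilde\psi(z/q^2)&=-q^{-3}z^4(1-q^2/z^2)\,\tilde A(1/z).
\end{aligned}
$$

The number $\tau_j$ is bounded away from zero, because $\tilde Z_j^{-1}$ is bounded. Replacing $\zeta_j$ by $z_j$ costs a relative error $O(N\epsilon)$. Hence

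$$
\Phi_j=z_j^{N+n}\,\frac{\Xi(1/z_j)}{\Xi(z_j)}\;\tau_j\,\big(1+O(N\epsilon)\big),\tag{27}
$$

where $\Xi(z)$ is $z^N\psi(qz)/G(z)$ up to a constant:

$$
\Xi(z)=\gamma(qz)^{2N}\,\frac{\gamma_2(qz)\,\gamma_2(q^2z)\prod_l\gamma(q^2zz_l)\,\gamma(q^2z/z_l)}{\prod_\pm\gamma(qa_\pm z)\,\gamma(qb_\pm z)}.
$$

The factors with $l\ne j$ in (27) describe bulk scattering. The factor with $l=j$ combines with the $\gamma_2$'s into a square,
$$\gamma_2(qz)\,\gamma_2(q^2z)\,\gamma(q^2z^2)=\left(\frac{(q^2z^2;q^8)}{(q^8z^2;q^8)}\right)^2,$$
which we share equally between the two ends.

Put $z=e^{2i\eta\lambda}$, $z^{1/2}=e^{i\eta\lambda}$ and $\langle J(z)\rangle=J(z)/J(1/z)$. The usual spinon momentum and bulk $S$ matrix are

$$
e^{ip(\lambda)}=\frac{z^{1/2}}{\langle\gamma(qz)\rangle},\qquad S(\lambda)=\frac{z^{1/2}}{\langle\gamma(q^2z)\rangle}\,\hat R(i\eta\lambda).\tag{28}
$$

The overall sign of $S$ is immaterial below. The remaining factors define the boundary $S$ matrices

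$$
\boxed{\;\mathcal K_\pm(\lambda)=z^{3/2}\left\langle\frac{(q^8z^2;q^8)}{(q^2z^2;q^8)}\,\gamma(qa_\pm z)\,\gamma(qb_\pm z)\right\rangle\frac{\tilde K_\pm(i\eta\lambda)}{\tilde f_\pm(z)}\;}\tag{29}
$$

Indeed, comparison with (7) shows that $z_j^{N+n}\,\Xi(1/z_j)\,\Xi(z_j)^{-1}\tilde Z_j$ equals

$$
\begin{aligned}
Y_j={}&e^{2iNp(\lambda_j)}\,S_{j,j-1}(\lambda_j-\lambda_{j-1})\cdots S_{j1}(\lambda_j-\lambda_1)\,\mathcal K_{-,j}(\lambda_j)\prod_{l\ne j}^{\longrightarrow}S_{jl}(\lambda_j+\lambda_l)\\
&\times\mathcal K_{+,j}(\lambda_j)\,S_{jn}(\lambda_j-\lambda_n)\cdots S_{j,j+1}(\lambda_j-\lambda_{j+1}).
\end{aligned}\tag{30}
$$

This operator carries spinon $j$ to both ends of the chain and back. For real rapidities, the $Y_j$ are commuting unitary operators on $(\mathbb C^2)^{\otimes n}$.

The energies that will appear are

$$
\mathcal E(\lambda)=\frac{\sinh\eta}{2}\sum_{m\in\mathbb Z}\frac{e^{2i\eta m\lambda}}{\cosh m\eta}=\frac{\sinh\eta}{2\eta}\,p'(\lambda),
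$$

which is positive by Poisson summation, and

$$
\begin{aligned}
E_N^0={}&-\frac{N\cosh\eta+\sinh\eta\tanh\eta}{4}\\
&-\frac{\sinh\eta}{2}\sum_{m\ge1}\tanh(m\eta)\Big\{2Nq^{2m}+(1+(-1)^m)(q^{2m}-q^m)+\sum_\pm(a_\pm^m+b_\pm^m)\Big\}.
\end{aligned}
$$

**Theorem.** *Fix $\eta>0$, real fields with $h^z_\pm\ne0$, an integer $n\ge0$, and numbers $\delta>0$ and $k'\in(k,1)$. Let $N$ be sufficiently large, with the parity (15). Suppose that real rapidities satisfy (19) and the Bethe–Yang equations*

$$
Y_j\Psi=\Psi,\qquad j=1,\dots,n,\tag{31}
$$

*for some $\Psi\ne0$. Then the homogeneous transfer matrix has an eigenvalue*

$$
T(z)=-q^{2n-N-1}\,G(z)G(1/z)\,\big(\tilde\phi(z)+O(k'^N)\big),\qquad q\le|z|\le1/q,\tag{32}
$$

*and the corresponding eigenvalue of $\mathcal H$ is*

$$
E=E_N^0+\sum_{j=1}^n\mathcal E(\lambda_j)+O(k'^N).\tag{33}
$$

*The threshold for $N$ and the implied constants depend only on the fixed data.*

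*Proof.* Take $k_1\in(k,k')$, so that $N\epsilon=O(k'^N)$. Call the given rapidities $\lambda^0_j$.

*Step 1: generic data.* Change the boundary parameters and $\lambda^0$ by arbitrarily small real amounts, so that all of Lemma 3 applies and $\|Y_j\Psi-\Psi\|\le\epsilon\|\Psi\|$. The commuting unitaries $Y_j$ then have a joint eigenvalue with all components $1+O(\epsilon)$. Its eigenspace is invariant under $\tilde t(u)$, and so contains an eigenvector of $\tilde t(u)$. Lemma 3 gives a corresponding solution $x^0$ of (16).

*Step 2: solving the exact conditions.* For $n=0$ there is nothing to solve. For $n\ge1$, the $x\in\mathcal V$ with $W_x/(1-z^2)$ monic of degree $n$ form a smooth affine quadric of dimension $n$. By (19), the $\lambda_j$ are holomorphic coordinates on the space of monic $\tilde\phi$ near $\lambda^0$.

In this quadric, let $\Omega$ be the connected component containing $x^0$ of the set
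$$\max_j|\lambda_j(x)-\lambda_j^0|<N\epsilon.$$
By properness, $\overline\Omega$ is compact. On $\partial\Omega$ the maximum equals $N\epsilon$.

On $\overline\Omega$, the matrix $\tilde Z_j(\lambda)$ is within $O(N\epsilon)$ of the unitary matrix $\tilde Z_j(\lambda^0)$. Its eigenvalue $\tau_j(x)$ therefore lies in a union of at most $2^n$ discs of radius $O(N\epsilon)$. Since $\tau_j$ is continuous and $\overline\Omega$ is connected,
$$\tau_j(x)=\tau_j(x^0)+O(N\epsilon).$$
This holds even near level crossings. Eq. (27) now gives

$$
\log\Phi_j(x)=2iN\,p'(\lambda^0_j)\,\big(\lambda_j(x)-\lambda^0_j\big)+O(N\epsilon).
$$

On $\partial\Omega$ the vector of leading terms has size at least $cN^2\epsilon$, with $c>0$. For large $N$ it dominates the error. The continuous map $(\log\Phi_j)_j$ thus has the same Brouwer degree on $\Omega$ as $\lambda(x)-\lambda^0$.

The latter map is holomorphic, has finitely many zeros, and vanishes at $x^0$. Its degree is therefore positive. So (26) has a solution in $\Omega$, and Section 2 provides an exact eigenvalue $T$.

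*Step 3: the eigenvalue.* The rapidities of this solution are $\lambda^0_j+O(N\epsilon)$. Eq. (25) then yields (32) throughout $q/r<|z|<r/q$. The estimate is uniform, and limits of eigenvalues are eigenvalues. We may therefore let the change made in Step 1 tend to zero along a subsequence.

*Step 4: the energy.* By Cauchy's estimate, (32) may be differentiated at $z=q$. By (5),
$$4E=-2q\sinh\eta\;T'(q)/T(q)-N\cosh\eta-\sinh\eta\tanh\eta.$$
Up to a constant, $G(z)G(1/z)\tilde\phi(z)$ equals

$$
G_0(z)G_0(1/z)\prod_j\frac{\gamma(zz_j)\,\gamma(z/z_j)}{z\,\gamma(q^2z_j/z)\,\gamma(q^2/(zz_j))},
$$

where
$$G_0(z)=\gamma(q^3z)^{2N}\,\frac{\gamma_2(q^3z)}{\gamma_2(q^2z)}\prod_\pm\gamma(qa_\pm z)\gamma(qb_\pm z).$$
Insert the series (21). The $j$th factor contributes $\mathcal E(\lambda_j)$, and the remaining terms give $E^0_N$. ∎

## 4 Discussion

We have shown that the matrices (28) and (29) give the $n$-spinon levels (33) of the finite chain, with exponentially small error and with no constraint between the boundaries. The matrix part of (29) is the bare $K$ matrix (4) with $(a,b)\to(a/q,b/q)$ and unchanged azimuth. Its scalar factor can be written in terms of $q$-gamma functions, since
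$$\gamma(q^{4s})=(1-q^4)^{1/2}\,\Gamma_{q^4}(s+\tfrac12)/\Gamma_{q^4}(s).$$

A $q$-gamma formula for a single nondiagonal boundary was first given in [5]; we have not matched conventions with it term by term. What is new here is the Theorem, together with the Wronskian equation (10) on which it rests. The matrix structure of $\mathcal K_\pm$ and the factorization (30) are derived from the Hamiltonian.

For one spinon, write $\mathcal K_\pm=e^{i\chi_\pm}\tilde K_\pm(i\eta\lambda)/|\tilde f_\pm(z)|$, where the last ratio lies in $SU(2)$. Then (31) becomes

$$
\cos\big(2Np+\chi_++\chi_-\big)=\frac{\tilde F(1)\cos^2\eta\lambda-\varsigma_+\varsigma_-\tilde F(-1)\sin^2\eta\lambda-4\tilde\kappa_+\tilde\kappa_-\cos\theta\,\sin^22\eta\lambda}{|\tilde F(e^{2i\eta\lambda})|}.\tag{34}
$$

The right side lies in $[-1,1]$, so consecutive solutions in the range (19) are at most $O(1/N)$ apart. The term in $\cos\theta$ is the interference of spin flips at the two ends. It vanishes if either boundary is diagonal, so it cannot be seen in the settings of [3, 5].

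For $b=0$, $a=q^{2\xi}$ and $\varsigma=1$, Eq. (29) reduces to $\mathrm{diag}(\alpha,\beta)$, with

$$
\alpha=z^2\left\langle\frac{(q^8z^2;q^8)\,(q^{2\xi+1}z;q^4)}{(q^2z^2;q^8)\,(q^{2\xi-1}z;q^4)}\right\rangle,\qquad\frac\beta\alpha=-\frac{\sin\eta\big(\lambda+i(\xi-\frac12)\big)}{\sin\eta\big(\lambda-i(\xi-\frac12)\big)}.
$$

These are the amplitudes of [3], now established for all $\xi>0$. By (15), these one-hole levels occur for even $N$, whereas [3] places them at odd $N$. The counting function of [3] in fact gives $N+1-2M$ holes for $M$ real roots, in agreement with (15). The amplitudes are not affected. For $n=0$, the Theorem gives a level at $E_N^0$, whose constant term may be compared with the surface energy of [10].

The Theorem has several limitations. It constructs eigenvalues, but does not assert that they exhaust the low-lying spectrum. It does not cover boundary bound states, fields with $h^z=0$, or rapidities that approach each other or the band edges. As in [2, 3], the $S$ matrix is defined through the quantization condition, which is insensitive to a rapidity-dependent change of spinon basis. It would be natural to study boundary bound states by allowing $1<|b_\pm|<1/q$ in (10).

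## 5 Appendix

**Proof of Lemma 1.** The solutions of (i) and (ii) are
$$T=T_0+(z^2+z^{-2}-q^2-q^{-2})\,J(z).$$
Here $T_0$ is a particular solution, continuous in the parameters, and $J$ is symmetric of degree at most $N-1$. By (ii), the expression

$$
\frac{(1-q^2w^2)(1-q^2/w^2)}{(w-1/w)^2}\,\big\{T(qw)T(q/w)-A(w)A(1/w)\big\}
$$

is a polynomial in $w+1/w$. Condition (iii) says that its remainder modulo $\phi$ vanishes. This is a system of $N$ quadratic equations for the $N$ coefficients of $J$.

At $z=qw$ we have $z^2+z^{-2}-q^2-q^{-2}=(w-1/w)(q^2w-q^{-2}/w)$. The part of the expression that is quadratic in $J$ is therefore $J(qw)J(q/w)$ times a function without zeros in $q<|w|<1/q$.

Suppose that $\phi$ divides $J(qw)J(q/w)$. Then $J$ has at least $N$ zeros in $q^2<|z|<1$, counted with multiplicity. By symmetry it has at least $2N$ zeros in all, and so $J=0$. Thus the system has no solutions at infinity, and all its solutions are isolated.

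An isolated zero of a holomorphic map $\mathbb C^N\to\mathbb C^N$ persists under small perturbations. Hence $T$ is a limit of solutions for generic parameters, and these are eigenvalues by [9]. A convergent subsequence of their normalized eigenvectors gives an eigenvector with eigenvalue $T$. ∎

**Proof of Lemma 3.** The matrix $C_+$ is Hermitian. In its eigenbasis,

$$
L_+(w)=\begin{cases}\mathrm{diag}\big(f_+(w),\ w^2f_+(1/w)\big),&n\text{ even},\\ \mathrm{diag}\big((w-a_+)(1-b_+w),\ (1-a_+w)(w-b_+)\big),&n\text{ odd}.\end{cases}
$$

Let $\pi_m$ and $\pi'_m$ denote arbitrary polynomials with $\pi_m(w)=w^m\pi_m(1/w)$. The elements of $\mathcal V$ are $(\pi_n,\ f_+\pi'_{n-2})$ for even $n$, and $((1-a_+w)\pi_{n-1},\ (1-b_+w)\pi'_{n-1})$ for odd $n$. In both cases $\dim\mathcal V=n+1$.

We next show that $W_x\equiv0$ forces $x=0$. Otherwise, divide $x$ by the greatest common divisor of its components, to obtain a polynomial $\hat x$ without zeros. Then
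$$L_+(w)\hat x(w)=c_+(w)\,\hat x(1/w),\qquad L_-(z)\hat x(z/q)=c_-(z)\,\hat x(1/(qz)),$$
where $c_\pm$ are Laurent polynomials. By (9),
$$c_+(w)c_+(1/w)=f_+(w)f_+(1/w),\qquad c_-(z)c_-(1/z)=\tilde f_-(z)\tilde f_-(1/z).$$

The zeros of $c_\pm$ are thus real, so each $c_\pm$ is a constant times a real Laurent polynomial. Restriction to the unit circle shows that the square of this constant is positive. Hence $c_\pm$ have real coefficients.

Now compare lowest-order terms. The matrices $C_\pm$ are invertible, so $C_+\hat x(0)$ and $C_-\hat x(0)$ are both nonzero real multiples of the leading coefficient of $\hat x$. It follows that $(\operatorname{adj}C_+)C_-$ has a real eigenvalue. But its trace and determinant show that its eigenvalues are $\kappa_+\tilde\kappa_-e^{\pm i\theta}$, which are not real. This is a contradiction.

Therefore $x\mapsto W_x/(1-z^2)$ is a homogeneous quadratic map $\mathbb C^{n+1}\to\mathbb C^{n+1}$ with no nontrivial zero. Such a map is proper and surjective, and its generic fiber consists of $2^{n+1}$ distinct points. So for generic $z_j$, Eq. (16) has $2^n$ pairs of solutions $\pm x$.

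Suppose that two solutions $x$ and $x'$ give the same $\tilde T$. Evaluate the $n$-site version of (14) at $w=z_j$. For generic $z_j$, it says that $L_-(1/z_j)\,x(1/(qz_j))$ is a multiple of $x(z_j/q)$, with a coefficient determined by $\tilde T$. The same linear relation then holds for $x'-\nu x$, for every $\nu\in\mathbb C$.

Hence $W_{x'-\nu x}$ vanishes at all $z_j^{\pm1}$. It therefore equals $c(\nu)\tilde\psi$, where $c$ is a monic quadratic polynomial. At a root of $c$ we obtain $x'=\nu x$, and so $x'=\pm x$.

The $2^n$ pairs thus give $2^n$ distinct eigenvalues of $\tilde t(u)$, which is its entire spectrum. ∎
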